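\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title{The looping rate and sandpile density\\ of nearly planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a planar graph, the looping rate of loop-erased random walk and the sandpile density can be read off from one Green's function. We determine the cost of leaving the plane. On an $n$-vertex graph of Euler genus $g$, both quantities can be computed exactly in time $n^{O(g+1)}$. Under the exponential time hypothesis this is optimal up to the constant in the exponent: no algorithm runs in time $f(c)\,n^{o(c)}$, even on unweighted graphs of maximum degree three drawn with only $c$ crossings. Thus the planar formula, unlike Kasteleyn's formula for perfect matchings, has no extension in which each handle or crossing costs a constant factor.
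\end{abstract}

\section{Spanning trees, unicycles, and crossings}

It has been known since Kirchhoff that the spanning trees of any graph are counted by a determinant. Subgraphs with just one more edge are much less well understood. Let $\G=(V,E)$ be a connected simple graph with positive conductances $w$, and weight each subgraph by the product of its conductances. Write $N_j$ for the weighted sum of connected spanning subgraphs with $|V|-1+j$ edges. Then $N_0$ counts spanning trees and $N_1$ counts \emph{unicycles}.

Unicycles govern both loop-erased random walk and the abelian sandpile \cite{LP,KW}. The rate at which the walk erases loops is
\begin{equation}\label{rho}
 \rho=\frac{N_1}{N_0\sum_e w_e}+\frac12\Pr[e\in T],
\end{equation}
where the edge $e$ and the spanning tree $T$ are independent and chosen according to their weights. On an unweighted graph, a uniformly random recurrent sandpile with sink $s$ holds on average $|E|-\deg s+N_1/N_0$ grains. Everything here except $N_1$ is given by determinants, so computing the looping rate, the sandpile density, or $N_1$ is the same problem.

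Kassel and Wilson \cite{KW} expressed $\rho$ for a planar graph in terms of the Green's function of the dual graph. They asked how hard it is to count unicycles in non-planar graphs, and whether a good formula exists for them. Kenyon \cite{Kenyon} and Kenyon and Wilson \cite{KeW2} showed that Laplacians twisted by $\SL$ connections retain topological information about spanning forests on surfaces. This suggests an answer like the one for perfect matchings, where Kasteleyn's planar Pfaffian becomes a sum of $2^{O(g)}$ Pfaffians in genus $g$ \cite{GL,Tesler}.

We show that the planar algorithm does extend to every surface, but that each handle, and even each crossing, costs a power of $n$. Throughout, running times omit a factor polynomial in the bit length of the weights.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] Suppose we are given a connected $n$-vertex graph with positive rational conductances, a set of $d$ vertices, and an embedding of the rest of the graph in a surface of Euler genus $g$. Then the looping rate can be computed exactly in time $n^{O(g+d+1)}$.
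\item[(b)] The number of $k$-cliques in an $m$-vertex graph can be computed in time $27^k m^{O(1)}$ from the looping rates of connected simple unweighted graphs of maximum degree three, each having $m^{O(1)}$ vertices and drawn in the plane with at most $3k+1$ crossings.
\end{enumerate}
\end{theorem}

Counting $k$-cliques is $\#\mathrm W[1]$-complete \cite{FG}. Under the exponential time hypothesis (ETH), even detecting a $k$-clique cannot be done in time $f(k)m^{o(k)}$ for any computable $f$ \cite{CHKX}. So computing the looping rate is $\#\mathrm W[1]$-hard in the number $c$ of crossings, and under ETH it cannot be done in time $f(c)n^{o(c)}$. A graph with $c$ crossings has Euler genus at most $c$, and becomes planar when $c$ vertices are deleted. Hence the exponent in (a) has the right order in both $g$ and $d$; see Table~\ref{costs}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
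\hline
 & $c$ crossings & Euler genus $g$ & planar plus $d$ vertices\\ \hline
spanning trees & $n^{O(1)}$ & $n^{O(1)}$ & $n^{O(1)}$\\
perfect matchings & $2^{O(c)}n^{O(1)}$ & $2^{O(g)}n^{O(1)}$ & $n^{O(d)}$, $\#\mathrm W[1]$-hard \cite{CX}\\
unicycles & $n^{\Theta(c)}$ & $n^{\Theta(g)}$ & $n^{\Theta(d)}$\\ \hline
\end{tabular}
\caption{The cost of exact counting. The lower bounds in the last row assume ETH.}\label{costs}
\end{table}

Part (a) makes the method of \cite{Kenyon,KeW2} effective, and is proved in Sections~\ref{paths} and~\ref{surfaces}. The main work is in part (b). Section~\ref{soft} sets up a calculus of curves, and Section~\ref{three} uses it to show that three crossings can simulate a variable with an arbitrarily large range. Section~\ref{weights} passes to unweighted graphs, and Section~\ref{cliques} completes the reduction. We then treat higher moments of the amount of sand, and close with some questions.

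\section{Determinants and disjoint paths}\label{paths}

Let $M$ be a symmetric matrix indexed by $V$ whose off-diagonal entries vanish on non-edges. We call $w_{uv}=-M_{uv}$ the weight of the edge $uv$; it may have either sign. A \emph{cover} is a spanning subgraph whose components are single vertices, single edges, and cycles. Its weight has a factor $M_{vv}$ for each single vertex, $-w_e^2$ for each single edge, and $\prod_{e\in C}w_e$ for each cycle $C$. Expanding over permutations gives
\begin{equation}\label{cover}
 \det M=\sum_{\text{covers}}\text{weight}\times(-2)^{\#\text{cycles}}.
\end{equation}

Write $M[W]$ for the principal submatrix on $W$. For pairs of vertices $s_it_i$ put
\[
 \Lambda_M(s_1t_1|\cdots|s_kt_k)=\sum_{P}\ \prod_{e\in P}w_e\ \det M[V\setminus V(P)],
\]
where $P$ ranges over systems of $k$ vertex-disjoint paths, the $i$th joining $s_i$ to $t_i$. We allow $s_i=t_i$. For one pair, $\Lambda_M$ is an entry of the adjugate of $M$. When $M$ is the Laplacian $\Delta$, the matrix-tree theorem says that the determinant counts the ways of extending $P$ to a spanning forest rooted at $V(P)$.

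Fix a vertex $s$. In a unicycle, the path from $s$ first meets the cycle at some vertex $x$. Summing over $x$, its two neighbors $y,z$ on the cycle, and its neighbor $x'$ on the path, we get
\begin{align}
 N_1={}&\sum_{\{y,z\}}w_{sy}w_{sz}\,\Lambda_{\Delta[V\setminus s]}(yz)\notag\\
 &+\sum_{x\ne s}\ \sum_{x',\,\{y,z\}}w_{xx'}w_{xy}w_{xz}\,\Lambda_{\Delta[V\setminus x]}(sx'|yz),\label{lollipop}
\end{align}
with $y\ne z$ in both sums.

Any vertex $x$ can be removed from a sum $\Lambda$ at the price of $n^{O(1)}$ terms and at most one more pair. If $x$ is on a path, we sum over that path's index and the neighbors of $x$ on it. If it is on no path, we use
\[
 \det M[W]=M_{xx}\det M[W\setminus x]-\sum_{y,z}w_{xy}w_{xz}\Lambda_{M[W\setminus x]}(yz),
\]
where the sum is over ordered pairs. Part (a) therefore follows from the result of the next section.

\section{Graphs on surfaces}\label{surfaces}

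We prove that \emph{for a graph embedded in Euler genus $g$, a sum $\Lambda_M$ with $k$ pairs can be computed in time $n^{O(g+k+1)}$.} Pairs with $s_i=t_i$ are handled by deleting the vertex, so assume that there are none and that $k\ge1$. Adding edges of weight zero, we may take the graph to be connected.

For each $i$, add a vertex $z_i$ with diagonal entry zero, and edges $z_is_i$ and $e_i=z_it_i$ of weight one. The new graph has a cellular embedding of Euler genus at most $g+2k$. Puncture the faces on both sides of each $e_i$. Choose a spanning tree avoiding the $e_i$. Among the duals of the other edges, choose a spanning forest rooted at the punctured faces. Euler's formula leaves $r\le g+4k$ edges unused, including $e_1,\dots,e_k$.

Extend the dual of each unused edge through the forest to the punctures, and push the resulting arcs apart. These $r$ arcs cut the punctured surface into a disk with $2r$ marked sides; this is the tree--cotree construction \cite{Eppstein}. Each arc crosses each edge at most twice. For $i\le k$, the $i$th arc crosses only $e_i$, once, and no other arc crosses $e_i$.

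Assign $A_i\in\SL(\mathbb C)$ to crossing the $i$th arc in one direction, and $A_i^{-1}$ to the other. Let $A_{uv}$ be the product along the edge $uv$, let $A_{vv}=I$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix with blocks $M_{uv}JA_{uv}$ is antisymmetric. By Dyson's identity \cite{Dyson,Kenyon}, its Pfaffian $F(A)$ is the sum \eqref{cover} with each factor $-2$ replaced by minus the trace of the product around the cycle.

The cycles of a cover cross the arcs at most $L=2r(n+k)$ times, and appear in the disk as noncrossing chords. Discard any curve lying wholly within the disk; its factor is $-2$. If a chord has both ends on one side, push an innermost such chord across that side. This cancels a product $A_iA_i^{-1}$ and changes no trace. Repeating, we reach a \emph{reduced} diagram $D$, specified by the numbers $c_{ij}$ of chords between distinct sides $i<j$. Thus
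\begin{equation}\label{expansion}
 F(A)=\sum_D x_D\,t_D(A),\qquad t_D(A)=\prod_{\text{curves of }D}(-\tr),
\end{equation}
where $x_D$ sums the weights of the covers reducing to $D$, with a factor $-2$ for each discarded curve.

Call $D$ good if it crosses each of the first $k$ arcs exactly once, on $k$ different curves. A cover reduces to a good diagram exactly when $e_1,\dots,e_k$ lie on $k$ different cycles. Writing $|D|$ for the number of curves, we obtain
\begin{equation}\label{surface-formula}
 \Lambda_M(s_1t_1|\cdots|s_kt_k)=\sum_{D\text{ good}}(-2)^{|D|-k}x_D.
\end{equation}

The functions $t_D$ are linearly independent. For orientable surfaces this is well known \cite{FoG}; the following argument covers all surfaces. Writing inverses as adjugates makes $t_D$ a homogeneous polynomial in the matrix entries, of degree equal to the number of crossings with the arcs. Every rank-one matrix is a limit of $A(t)/t$ with $A(t)\in\SL$ and $t\to\infty$. So the top-degree part of a linear relation vanishes on rank-one matrices.

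Attach a vector $\xi_i=(p_i,q_i)^{\mathsf T}$ to each side, and give the arc with sides $i,i'$ the matrix $\xi_i\xi_{i'}^{\mathsf T}J$. Its adjugate is $-\xi_{i'}\xi_i^{\mathsf T}J$, so $t_D$ becomes
\[
 \pm\prod_{i<j}(p_iq_j-p_jq_i)^{c_{ij}}.
\]
In lexicographic order with $p_1>p_2>\cdots$ first, the leading monomial is $\prod(p_iq_j)^{c_{ij}}$. It records how many chords open and close at each side, and this determines a noncrossing diagram. Hence no relation exists.

A reduced diagram has at most $4r$ nonzero numbers $c_{ij}$, so only $n^{O(r)}$ diagrams have at most $L$ crossings. Substitute
\[
 A_i=\begin{pmatrix}1&\alpha_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\beta_i&1\end{pmatrix}\begin{pmatrix}1&\gamma_i\\0&1\end{pmatrix},
\]
which covers a dense subset of $\SL$. The $t_D$ become independent polynomials of degree at most $L$ in each of $3r$ variables. Evaluating \eqref{expansion} on $\{0,\dots,L\}^{3r}$ gives a rational linear system of size $n^{O(r)}$ that determines the $x_D$. Then \eqref{surface-formula} gives $\Lambda_M$, which proves part (a).

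\section{Soft crossings and hubs}\label{soft}

A \emph{diagram} is a system of curves in general position in a disk, with zero, two, or four ends on the boundary, in which each crossing is declared \emph{hard} or \emph{soft}. Its \emph{value} is a linear combination of pairings of the ends, found as follows. Replace each soft crossing by minus the sum of its two smoothings. Then follow the strands straight through the hard crossings, and replace each closed curve by the factor $-2$.

The rule for soft crossings is the Kauffman bracket at $A=-1$ \cite{Kauffman}, which is invariant under all three Reidemeister moves. So the value is unchanged by homotopies that keep away from the hard crossings.

Now consider a graph with a matrix $M$, drawn in the disk with four terminals $1,2,3,4$ on the boundary. Suppose that an edge with a hard crossing has no other crossing. Extend the notion of a cover by including two paths that pair up the terminals, weighted by their edges. Define the value of the graph to be the weighted sum, over covers, of the values of the diagrams formed by the paths and cycles. If there are no soft crossings, then by \eqref{cover} its three coefficients are
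\[
 \Lambda_M(12|34),\qquad\Lambda_M(13|24),\qquad\Lambda_M(14|23).
\]

\emph{All soft crossings can be removed in polynomial time without changing the value or the hard crossings.} We use a form of the star--mesh transformation. Let $U$ be a disk containing no hard crossing, with distinct vertices $u_i$ on its boundary, and choose numbers $x_i$. Make three additions within $U$, with all new crossings soft:
\begin{itemize}
\item a vertex $o$ with diagonal entry $1$, joined to each $u_i$ with weight $x_i$;
\item an edge of weight $-x_ix_j$ between each pair $u_i,u_j$;
\item an increment $x_i^2$ to the diagonal entry at $u_i$.
\end{itemize}
Two distinct parallel edges are allowed to form a cycle, so homotopic parallel edges can be merged by adding their weights.

To see that the value is unchanged, draw a new edge that occurs as a single-edge component as a thin closed curve, with an extra factor $1/2$. Likewise, draw the increment $x_i^2$ as a small loop of weight $-x_i^2$, with a factor $1/2$. Fix the old part of a cover. It leaves $d_i\in\{0,1,2\}$ free ends at $u_i$, say $2h$ in all. The new part pairs up these ends, with at most one pair passing through $o$. Its total contribution is
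\[
 \prod_i\frac{x_i^{d_i}}{d_i!}\ \big((-1)^h+h(-1)^{h-1}\big)\sum\big(\text{pairings of the $2h$ ends, drawn in }U\big).
\]
This is $1$ for $h=0$ and vanishes for $h=1$. For $h\ge2$, the number $\binom h2$ times the last sum can be arranged in triples that differ only in how four of the ends are paired. Each triple sums to zero by the rule for a soft crossing. This proves the invariance.

With two vertices and $x_1x_2=w_{u_1u_2}$, the transformation subdivides an edge. Subdivide until each soft crossing involves two otherwise uncrossed edges $u_1u_3$ and $u_2u_4$, whose ends belong to no other crossing edge. Then take $x_1=x_2=1$, $x_3=w_{u_1u_3}$, and $x_4=w_{u_2u_4}$. The crossing edges cancel, and a plane wheel takes their place.

\medskip

We also allow diagrams to contain \emph{hubs}. A hub is a vertex with four legs, standing for the sum of the three ways of joining them in pairs, one of which uses a hard crossing. Let $\nu$ be the sum of the three pairings of four ends. This combination appears in the grove relations of \cite{KeW1}, and the following facts are close to the edge-cut properties of the Martin invariant \cite{PY}.

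\begin{enumerate}
\item[(H1)] A diagram containing a hub has value $0$ if it has zero or two ends, and has value a multiple of $\nu$ if it has four.
\item[(H2)] Two hubs joined by two strands have value $2\nu$.
\item[(H3)] Surrounding a four-ended diagram that contains a hub by a simple closed curve, which crosses the four ends softly, doubles its value.
\end{enumerate}

Closing a hub by any pairing gives $4-2-2=0$, which proves (H1) for no ends. Closing a two-ended diagram multiplies its value by $-2$, so that value is zero too. For four ends, the three closures give $4x_1-2x_2-2x_3=0$ and its permutations, so the coefficients $x_i$ are equal. In particular, a hub with two legs joined is zero. So is a four-ended diagram containing a hub in which two ends are joined directly.

For (H2), the coefficient of the pairing that joins the free legs of the first hub is $1+1+1+1-2=2$. For (H3), we may replace the diagram by one hub. Of the sixteen smoothings, two rotate the hub, and every other joins two of its legs.

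\section{Three hubs in a disk}\label{three}

Place hubs $1,2,3$ from left to right in a disk. Join hubs $1$ and $2$ by four parallel strands, and run the four legs of hub $3$ rightward to the boundary. Call this diagram $B$. Closed curves avoiding the hubs may be superposed on $B$, with all new crossings soft. By (H1), any polynomial $F$ in such curves produces a value $\phi(F)\nu$, where $\phi$ is linear.

Let $a$ be a round circle enclosing hubs $1,2$, and $b$ a round circle enclosing hubs $2,3$. Put $u=a+2$ and $v=b+2$. The purpose of this section is the following statement.

\begin{quote}
$(\ast)$ \emph{For every $D\ge1$ there is a polynomial $r(u)\in\Q[u]$, computable in time $D^{O(1)}$, for which the matrix}
\[
 \Big[\phi\big((u-4)^{i+i'}\,r(u)\,v^{D+2}\big)\Big]_{0\le i,i'\le D}
\]
\emph{is invertible.}
\end{quote}

We first evaluate $\phi$ in low degree in $v$. For every polynomial $P$,
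\begin{equation}\label{low}
 \phi\big(P(u)\big)=\phi\big(P(u)v\big)=0,\qquad \phi\big(P(u)v^2\big)=64\,P(4).
\end{equation}
A circle just inside the copies of $a$ encloses two hubs and meets each copy of $b$ twice. So (H1) gives the first two equations, and (H3) reduces the third to $\phi(b^2)=64$.

To compute $\phi(b^2)$, look inside $a$. There we see two vertical strands crossing four horizontal strands that end at hubs. Smooth the left vertical strand. Unless all four smoothings have the same direction, they create a turnback, which slides to one of the hubs and gives zero. In each of the two surviving terms, one outermost horizontal strand has been diverted to an end of the vertical strand.

Now smooth the right vertical strand. Three terms survive: the two uniform smoothings, and the one whose only turnback involves the diverted strand. Of the six terms in all, two join two vertical ends directly and vanish. The other four consist of two hubs joined by two strands. There are eight crossings, so all signs are positive, and the inside of $a$ has value $8\nu$.

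Replace this inside by a single hub. Its legs form two strands crossing the four legs of hub $3$. Turnbacks at the boundary also give zero, so the same count applies and gives another factor $8$. This proves \eqref{low}.

\medskip

Let $R$ be the half twist, supported inside $a$, that exchanges hubs $1$ and $2$. It preserves $B$ and $a$, so $\phi\circ R=\phi$. Put $b_i=R^ib$. Let $e_1,e_2,e_3$ be small circles around the hubs, and $e_4$ a circle parallel to the boundary. The rule for soft crossings implies the Fricke relations for a sphere with four holes \cite{BP}:
\begin{align*}
 ab={}&b_1+b_{-1}+e_1e_3+e_2e_4,\\
 b_1b_{-1}={}&a^2+b^2+(e_1e_2+e_3e_4)a+(e_2e_3+e_1e_4)b\\
 &+e_1^2+e_2^2+e_3^2+e_4^2+e_1e_2e_3e_4-4.
\end{align*}
By (H3), each $e_i$ may be replaced by $2$ in any argument of $\phi$. With $v_i=b_i+2$, so that $v_0=v$, the relations and their twists become
\begin{equation}\label{fricke}
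 v_{i+1}+v_{i-1}=(u-2)v_i-2u,\qquad v_{i+1}v_{i-1}=(v_i+u)^2.
\end{equation}
Thus $\phi$ is an $R$-invariant linear functional on the ring
\[
 \mathcal C=\Q[u,v,v_1]\big/\big((u+v+v_1)^2-uvv_1\big),
\]
in which every element has the form $P(u,v)+P'(u,v)\,v_1$.

Equations \eqref{fricke} are solved by
\[
 u=2+z+z^{-1},\qquad v_i=\kappa\,\big(2+z^iy+z^{-i}y^{-1}\big),\qquad\kappa=\frac{u}{u-4},
\]
and $R$ acts by $y\mapsto zy$. The substitution $y\mapsto y^{-1}$ fixes $u$ and $v$ but not $v_1$. So if $P+P'v_1$ is symmetric under this substitution, then $P'=0$. As $u$ and $v$ are algebraically independent, $\mathcal C$ embeds in $\Q(z)[y,y^{-1}]$, and its symmetric elements are exactly $\Q[u,v]$.

The operator $S=R+R^{-1}$ multiplies $y^{\pm l}$ by $c_l=z^l+z^{-l}$. This is a polynomial in $u$, with
\begin{equation}\label{cheb}
 c_l=2+l^2(u-4)+O\big((u-4)^2\big).
\end{equation}
Let $j=D+2$ and $p(S)=\prod_{l=3}^{j}(S-c_l)$. In the expansion
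\[
 v^j=\kappa^j\sum_{l=-j}^{j}\binom{2j}{j+l}y^l,
\]
the operator $p(S)$ removes all terms with $|l|\ge3$. What remains is a symmetric element of $\mathcal C$ of degree at most two in $y$. Hence
\[
 p(S)v^j=\alpha v^2+\beta v+\gamma\qquad\text{with }\alpha,\beta,\gamma\in\Q[u].
\]
Comparing coefficients of $y^2$ gives $\alpha=\binom{2j}{j+2}\kappa^{j-2}\prod_{l=3}^j(c_2-c_l)$. By \eqref{cheb}, the zeros of the product at $u=4$ exactly cancel the pole of $\kappa^{j-2}$, and
\[
 \alpha(4)=\binom{2j}{j+2}\,4^{j-2}\prod_{l=3}^j(4-l^2)\ne0.
\]

Since $R$ fixes $u$ and preserves $\phi$, we may replace $S$ by $2$ inside $\phi$. By \eqref{cheb} again, $p(2)=(u-4)^Dr(u)$ for an explicit polynomial $r$. Using \eqref{low}, we find that for every polynomial $P$,
\[
 \phi\big(P(u)(u-4)^Dr(u)v^j\big)=\phi\big(P(u)\,p(S)v^j\big)=64\,\alpha(4)\,P(4).
\]
The matrix in $(\ast)$ therefore vanishes for $i+i'>D$ and is nonzero for $i+i'=D$. So it is invertible.

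\section{Removing the weights}\label{weights}

Let $M$ be a symmetric rational matrix on a graph $\G$ drawn in a disk with $c$ ordinary crossings and four terminals on the boundary. We show that
\[
 \Lambda^+(M)=\Lambda_M(12|34)+\Lambda_M(13|24)+\Lambda_M(14|23)
\]
\emph{can be computed in polynomial time from the values of $N_1$ on connected simple unweighted graphs of maximum degree three with at most $c+1$ crossings.} Components without a terminal contribute a determinant, so we may assume that there are none.

First we pass to Laplacians. Let $\Delta$ be the unweighted Laplacian of $\G$, and put $M_t=M+t\Delta$. Since $\Lambda^+(M_t)$ has degree at most $n$ in $t$, it suffices to find it at $n+1$ points. Let $h$ equal $1$ on the terminals and satisfy $M_th=0$ elsewhere. As $t\to\infty$ this system is nonsingular and $h\to1$. By Cramer's rule, $h$ exists and is nowhere zero for all but $O(n^2)$ values of $t$.

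For such $t$, give the edge $xy$ the conductance $-h_xh_y(M_t)_{xy}$, which may be negative. The resulting Laplacian $\Delta'$ has entries $h_xh_y(M_t)_{xy}$, except possibly on the diagonal at the terminals. Those entries do not occur in $\Lambda^+$, so
\[
 \Lambda^+(\Delta')=\Lambda^+(M_t)\prod_xh_x^2.
\]
By homogeneity we may scale the conductances to integers.

Next we pass to unicycles. For a partition $\mu$ of the terminals into two blocks, let $\G/\mu$ be the multigraph in which each block is identified to a vertex. Then
\begin{equation}\label{identify}
 -2\,\Lambda^+(\Delta')=\sum_{\mu\text{ of type }2+2}N_1(\G/\mu)-\sum_{\mu\text{ of type }1+3}N_1(\G/\mu).
\end{equation}
Indeed, an edge set counted on the right has $n-2$ edges, and in $\G$ it has two or three components, each containing a terminal. With three components, exactly two terminals are connected. The set is then counted when $\mu$ separates these two, which happens twice in each sum. With two components it is a forest inducing a partition $\sigma$, and it is counted when $\mu\ne\sigma$. Its coefficient is $2-4=-2$ if $\sigma$ is a pairing, and $3-3=0$ otherwise. This proves \eqref{identify}.

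Finally we work modulo small primes, as in \cite{Valiant}. Add to $\G$ two edges outside the disk whose contraction gives $\G/\mu$. They create at most one crossing. Split each vertex of degree greater than three into a small tree of maximum degree three. The result is a graph $\Gamma$ with a forest $X$ of new edges such that $\Gamma/X=\G/\mu$.

Given a prime $p$, delete the edges outside $X$ whose conductance is divisible by $p$. Replace each remaining edge $e$ by a path of length $\ell_e$. Here $\ell_e=p$ for $e\in X$; otherwise $2\le\ell_e\le p+1$ and $\ell_ew_e\equiv1\pmod p$. Call this simple unweighted graph $\Gamma_p$. A connected spanning subgraph omits at most one edge of each path, so
\[
 N_1(\Gamma_p)=\sum_{U}\prod_{e\notin U}\ell_e\equiv N_1(\G/\mu)\prod_{e\notin X}\ell_e\pmod p,
\]
where $U$ ranges over the unicycles of $\Gamma$ after the deletions, and the products are over undeleted edges. If $\Gamma_p$ is disconnected, the left side is zero. The integer $N_1(\G/\mu)$ has polynomially many bits, so its residues modulo polynomially many small primes determine it.

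\section{Counting cliques}\label{cliques}

Take $k$ copies of the disk of Section~\ref{three}, with curves $a^{(i)},b^{(i)}$ and corresponding elements $u^{(i)},v^{(i)}$. Arrange them in a row, joining consecutive disks by two parallel strands. The chain has four ends and $3k$ hubs. By (H2) and linearity, superposing a polynomial $H$ in the $2k$ curves gives the value
\begin{equation}\label{chain}
 2^{k-1}\phi^{\otimes k}(H)\,\nu.
\end{equation}

Suppose that $H$ is given as a product of polynomials in at most two variables each, with their monomials listed. We show that \emph{$\phi^{\otimes k}(H)$ can be computed, in time $27^k$ times a polynomial, from looping rates of graphs as in part (b) of the theorem.}

We begin by writing $H$ as a symmetric determinant, by a standard device \cite{GKKP}. Putting monomials in parallel and factors in series gives an acyclic network whose source-to-sink path sum is $H$. Its edge weights are rational numbers or variables. If $A$ is its weighted adjacency matrix, then $H$ is an entry of $(I-A)^{-1}$. Let $\xi$ be the sum of the basis vectors for the sink in the first block and the source in the second. Then
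\[
 W=\begin{pmatrix}0&I-A\\(I-A)^{\mathsf T}&0\end{pmatrix}
 \quad\text{satisfies}\quad
 \det\begin{pmatrix}W&\xi\\\xi^{\mathsf T}&0\end{pmatrix}=\pm2H.
\]
The nonconstant part of this matrix is a sum of terms $\lambda x\,\eta\eta^{\mathsf T}$, with $x$ a variable, $\lambda$ rational, and $\eta$ a rational vector. Replace each such term by a new diagonal block $\left(\begin{smallmatrix}0&1\\1&\lambda x\end{smallmatrix}\right)$, whose first index is coupled to the old indices by $\eta$. By Schur's formula only the sign of the determinant changes. Variables now occur only on the diagonal.

Draw the graph of this matrix in a small disk away from the chain. Where a vertex has diagonal entry $\lambda x$, replace the entry by zero and attach a triangle. Its two new vertices have diagonal entry zero and are joined by an edge of weight $1$, and its other two edges have weights $1$ and $-\lambda$. Draw the triangle so that it is freely homotopic to the curve $x$ in the complement of the hubs.

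A cover uses either the whole triangle, contributing $-\lambda x$, or only its far edge, contributing $-1$. All other cycles lie in the small disk and are contractible. With all crossings soft, superposing this graph therefore has the effect of superposing $\pm2H$, with a known sign.

Now choose one of the three joinings at each hub. The chain becomes two arcs and some closed curves, with at most $3k$ hard crossings. Realize the arcs as paths and the closed curves as odd cycles, with unit weights and zero diagonal, so that every cover must use all of them. Put each hard crossing on two short edges that have no other crossing.

Together with the graph for $H$, this gives a drawn graph with polynomially many crossings. Section~\ref{soft} removes the soft ones, and Section~\ref{weights} and \eqref{rho} then give the sum of the three coefficients of its value. Summing over the $3^{3k}$ joinings and comparing with \eqref{chain}, we obtain $\phi^{\otimes k}(H)$.

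\medskip

We can now prove part (b). Consider a graph on $\{1,\dots,m\}$, and let $1\le k\le m$ and $D=km$. The procedure just described, with a single disk, computes the matrix in $(\ast)$. Solving a linear system, we find a polynomial $Q$ of degree at most $D$ such that
\begin{equation}\label{variable}
 \phi\big(P(u)\,Q(u)\,r(u)\,v^{D+2}\big)=\sum_{x=1}^mP(x)\qquad\text{whenever }\deg P\le D.
\end{equation}
By interpolation, find a polynomial $K(x,y)$, of degree less than $m$ in each variable, that agrees with the adjacency matrix on $\{1,\dots,m\}^2$. Put
\[
 H=\prod_{i<i'}K\big(u^{(i)},u^{(i')}\big)\ \prod_{i=1}^kQ\big(u^{(i)}\big)\,r\big(u^{(i)}\big)\,\big(v^{(i)}\big)^{D+2}.
\]
The first product has degree at most $D$ in each variable. Applying \eqref{variable} in each disk gives
\[
 \phi^{\otimes k}(H)=\sum_{x_1,\dots,x_k=1}^m\ \prod_{i<i'}K(x_i,x_{i'})=k!\times\#\{k\text{-cliques}\}.
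\]
All the factors of $H$ have degree and bit length $m^{O(1)}$. This completes the proof of the theorem.

\section{Higher moments and planar groves}

The $j$th binomial moment of the level of a recurrent sandpile is $N_j/N_0$ \cite{KW}. For every fixed $j\ge1$, the theorem holds for $N_j$ as well.

For the upper bound, take a subgraph counted by $N_j$ and repeatedly remove leaves other than a fixed vertex $s$. In what remains, record $s$, the vertices of degree at least three, and the $O(j)$ edges at these vertices. The rest consists of $O(j)$ disjoint paths with prescribed ends. So $N_j$ is a sum of $n^{O(j)}$ terms $\Lambda$, as in \eqref{lollipop}, and can be computed in time $n^{O(g+d+j)}$.

For the lower bound, attach a chain of $\ell$ triangles, linked by bridges, at a vertex of degree two. This keeps the degree bound and the number of crossings, and multiplies $\sum_iN_iz^i$ by $(3+z)^\ell$. The new values of $N_j$ for $\ell=0,\dots,j$ then determine the old $N_1$.

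There is also a consequence for planar graphs. A \emph{grove} is a spanning forest in which every tree contains one of $k$ specified nodes. When the nodes lie on one face, the groves inducing a given partition of the nodes are counted by a polynomial in the response matrix, times a determinant \cite{KeW1}. For arbitrary nodes, the pruning argument above counts them in time $n^{O(k)}$, and under ETH no algorithm does so in time $f(k)n^{o(k)}$.

To see the last claim, note that each term of \eqref{lollipop} counts groves with at most five nodes. In a graph with $c$ crossings, delete one edge at each crossing and make its ends nodes. Summing over which of the deleted edges are used expresses the term through groves of a planar graph with at most $2c+5$ nodes. Part (b) now applies.

\section{Open problems}

The upper and lower exponents agree only up to a constant factor. Under a stronger hypothesis, such as the strong exponential time hypothesis, what is the exact cost of one handle?

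\medskip

Our lower bound uses graphs with long subdivided edges, designed for the purpose. Is there a short formula for the looping rate of the square lattice with finitely many added edges, or of other highly symmetric non-planar graphs?

\end{document}
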